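\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dG}{d}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathcal{L}}
\numberwithin{equation}{section}

\begin{document}

\title[Subgroups from independence complexes]{Recovering subgroups from the independence complex of a finite abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20D15, 20D30, 20D60, 05E45}
\keywords{Independence complex, subgroup lattice, power graph, modular $p$-groups.}

\begin{abstract}
Lucchini and Stanojkovski proved that a finite group has the independence complex of an abelian group exactly when it is nilpotent with modular nonhamiltonian Sylow subgroups, and that the subgroup lattices of the two groups are then isomorphic via an index-preserving map. We give a short elementary proof. Its main step compares the subgroups of the two groups directly, using the formula for the size of a product of two subgroups and Burnside's basis theorem. The same step yields the corresponding result for strong independence complexes.
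\end{abstract}

\maketitle

\section{Introduction}

\noindent
Among the combinatorial objects attached to a finite group $G$ are two simplicial complexes studied by Cameron in \cite{Cam24}. A subset $X$ of $G$ is \emph{independent} if $x\notin\gen{X\setminus\{x\}}$ for all $x\in X$, and \emph{strongly independent} if every subgroup containing $X$ needs at least $|X|$ generators. These subsets are the simplices of the \emph{independence complex} $\Sigma(G)$ and of the \emph{strong independence complex} $\tilde\Sigma(G)$, respectively. Strongly independent sets are independent.

Both complexes are determined by the family of subgroups of $G$, and one may ask whether the subgroups can be recovered from them. Lucchini and Stanojkovski \cite{LS25} conjectured that $\Sigma(G)$ determines the subgroup lattice $\LL(G)$ up to an \emph{index-preserving} isomorphism, that is, one which preserves the orders of subgroups. Their main theorem \cite[Thm.~1.1, Cor.~3.16]{LS25}, stated next, settles the case of the complexes of abelian groups. Here a group is \emph{modular} if its subgroup lattice is modular, and \emph{hamiltonian} if it is nonabelian with every subgroup normal.

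\begin{theorem}\label{t:main}
For a finite group $G$, the following are equivalent:
\begin{enumerate}[label=$(\arabic*)$]
\item $\Sigma(A)\cong\Sigma(G)$ for some finite abelian group $A$;
\item $G$ is nilpotent, with modular nonhamiltonian Sylow subgroups;
\item there is an index-preserving isomorphism $\LL(A)\to\LL(G)$ for some finite abelian group $A$.
\end{enumerate}
Moreover, $(1)$ and $(3)$ hold for the same groups $A$.
\end{theorem}

\noindent
The equivalence of (2) and (3) is classical and does not involve the complexes, while $(3)\Rightarrow(1)$ is easy. The difficulty is to get from (1) to the other two conditions. The only earlier proof known to us, that of \cite{LS25}, goes from (1) to (2). It reduces to $p$-groups by means of the theory of power graphs in \cite{BP25,Cam10}. It then shows that all $2$-generated subgroups are metacyclic, using Blackburn's classification of the minimal nonmetacyclic $p$-groups and the theory of powerful $p$-groups, and it finally excludes quaternion subgroups.

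We go directly from (1) to (3). Identify $A$ and $G$ as sets via the isomorphism of complexes. Apart from a trivial case, the $1$-skeleton forces $A$ and $G$ to have the same cyclic subgroups (Section~\ref{sec:graphs}), and this reduces the problem to $p$-groups. Given a subgroup $H\neq1$ of $G$, independence and induction then supply two subgroups $M$ and $C$, common to both groups, such that
\[
MC\subseteq H\subseteq M+C,
\]
where the product is taken in $G$ and the sum in $A$. Both ends have $|M||C|/|M\cap C|$ elements, so $H$ is a subgroup of $A$. A count of maximal subgroups gives the converse (Section~\ref{sec:abelian}). Beyond basic facts on cyclic and abelian groups, this needs only Sylow's theorems and Burnside's basis theorem. It also proves slightly more: unless $A$ is cyclic of prime power order, \emph{every} isomorphism $\Sigma(A)\to\Sigma(G)$ maps the subgroups of $A$ onto those of $G$.

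The main step applies to the strong complex as well. In Section~\ref{sec:strong}, which is not needed for Theorem~\ref{t:main}, we use it to prove the following result, which contains \cite[Thm.~1.2]{LS25}.

\begin{theorem}\label{t:strong}
Let $A$ and $G$ be finite groups, with $A$ abelian. Then $\tilde\Sigma(A)\cong\tilde\Sigma(G)$ if and only if there is an index-preserving isomorphism $\LL(A)\to\LL(G)$.
\end{theorem}

\smallskip
\noindent
\textbf{Notation.} All groups are finite. We write
\begin{itemize}
\item $G^\#$ for $G\setminus\{1\}$, and $|x|$ for the order of $x\in G$;
\item $\dG(G)$ for the least size of a generating set of $G$;
\item $\phi$ for Euler's function;
\item $\gen{X}_A$ and $\gen{X}_G$ for the subgroups generated by $X$, when $A$ and $G$ are two groups on the same set.
\end{itemize}
The trivial group counts as cyclic of prime power order. Both complexes have vertex set $G^\#$, and we extend their isomorphisms by $1\mapsto1$. Admitting $1$ as an isolated vertex, as in \cite{LS25}, changes nothing: any isomorphism can then be made to send $1$ to $1$ by swapping two isolated vertices.

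\section{Power graphs and cyclic subgroups}\label{sec:graphs}

\noindent
The aim of this section is to recognize cyclic subgroups from the $1$-skeleton of $\Sigma(G)$, whose complement is the power graph on $G^\#$. The ideas are known. Lemma~\ref{lem:plain} is a form of \cite[Prop.~5]{Cam10} and \cite[Prop.~2]{CG11}; see also \cite[Lem.~2.11]{LS25}. Orienting an edge by comparing sizes of classes, with involutions breaking ties, is the method of \cite{Cam10}, further developed in \cite{BP25,ZBM20}. We prove everything we need, and the classes that are not plain never have to be recognized in the graph.

\begin{definition}
Let $G$ be a group. For $x\in G^\#$ put
\begin{align*}
N(x)&=\{y\in G^\# : y\in\gen{x}\text{ or }x\in\gen{y}\},\\
T(x)&=\{y\in G^\# : N(y)=N(x)\},\\
w(x)&=2|T(x)|+\varepsilon(x),
\end{align*}
where $\varepsilon(x)=1$ if $|T(y)|=1$ for some $y\in N(x)$, and $\varepsilon(x)=0$ otherwise.
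\end{definition}

\noindent
We have $y\in N(x)$ exactly when $\{x,y\}$ is not an edge of $\Sigma(G)$. So $N$, $T$ and $w$ depend only on the $1$-skeleton. The set $T(x)$ is contained in $N(x)$ and contains the generators of $\gen{x}$, whence $|T(x)|\geq\phi(|x|)$. Following \cite{BP25}, we call $x$ \emph{plain} if $T(x)$ consists of these generators only.

\begin{lemma}\label{lem:plain}
Assume that $x\in G^\#$ is not plain. Then there is a prime $p$ such that $N(x)$ consists of $p$-elements. If in addition $G$ is abelian, then $G$ is a cyclic $p$-group.
\end{lemma}

\begin{proof}
There are $u,v\in T(x)$ with $\gen{u}<\gen{v}$. Since $N(u)=N(v)$, every subgroup of $\gen{v}$ is comparable with $\gen{u}$ under inclusion. Some Sylow subgroup of $\gen{v}$, say for the prime $p$, is not contained in $\gen{u}$, and so it contains $u$. Thus $\gen{u}$ is a nontrivial $p$-group, and is comparable with no subgroup of another prime order. Hence $v$ is a $p$-element and $u\in\gen{v^p}$.

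Suppose that some $z\notin\gen{v}$ of prime order commutes with $v$. If $|z|\neq p$, then $uz\in N(u)\setminus N(v)$. If $|z|=p$, then $(vz)^p=v^p\neq 1$, so $u\in\gen{vz}$, while $vz$ has the same order as $v$ and lies outside $\gen{v}$. Thus $vz\in N(u)\setminus N(v)$. Both cases are impossible, so the centralizer of $v$ is a $p$-group with a unique subgroup of order $p$. This centralizer contains $N(v)=N(x)$. If $G$ is abelian, it equals $G$, which is therefore cyclic.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $x,y\in G^\#$ with $y\in\gen{x}\setminus T(x)$. Then $w(y)<w(x)$.
\end{lemma}

\begin{proof}
Note that $\gen{y}<\gen{x}$, and that $|T(y)|<|T(x)|$ implies $w(y)<w(x)$.

Assume first that $|x|$ is a power of a prime $p$. We claim that $T(y)\subseteq\gen{x^p}$. Otherwise take $u\in T(y)\setminus\gen{x^p}$. As $x\in N(y)=N(u)$, we get $\gen{y}<\gen{x}\leq\gen{u}$. So $y$ is not plain, and $u$ is a $p$-element by Lemma~\ref{lem:plain}. The subgroups of $\gen{u}$ then form a chain, which gives $N(u)\subseteq N(x)\subseteq N(y)=N(u)$. This contradicts $y\notin T(x)$. The claim follows and, as $1\notin T(y)$, we obtain
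\[
|T(y)|<|x|/p\leq\phi(|x|)\leq|T(x)|.
\]

Assume now that $|x|$ is not a prime power. By Lemma~\ref{lem:plain}, every element of $N(x)$ is plain. Hence $|T(y)|=\phi(|y|)\leq\phi(|x|)=|T(x)|$, with equality only if $|y|$ is odd and $|x|=2|y|$. In that case the involution of $\gen{x}$, being plain, shows that $\varepsilon(x)=1$. On the other hand $\varepsilon(y)=0$, because all elements of $N(y)$ have order at least $3$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Let $A$ be an abelian group that is not cyclic of prime power order, and let $\theta:\Sigma(A)\to\Sigma(G)$ be an isomorphism. Then $\theta(\gen{x})=\gen{\theta(x)}$ for all $x\in A$.
\end{proposition}

\begin{proof}
Identify $A$ and $G$ as sets via $\theta$, so that $N$, $T$ and $w$ are the same for both. By Lemma~\ref{lem:weight}, in either group an element $y\in N(v)\setminus T(v)$ belongs to $\gen{v}$ if and only if $w(y)<w(v)$. Therefore
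\begin{equation}\label{eq:down}
\gen{v}_A\cup T(v)=\gen{v}_G\cup T(v)\qquad\text{for all }v\neq1.
\end{equation}
Given $x\neq1$, choose $v\in T(x)$ of largest order in $G$. Since $T(v)\subseteq N(v)$, this choice gives $T(v)\subseteq\gen{v}_G$. By Lemma~\ref{lem:plain}, the set $T(v)$ is the set of generators of $\gen{v}_A$. So \eqref{eq:down} says that $\gen{v}_A=\gen{v}_G$. These two cyclic groups have the same order, and hence equally many generators. The generators of $\gen{v}_G$ lie in $T(v)$, so they fill it. As $x\in T(v)$, we conclude that $\gen{x}_A=\gen{v}_A=\gen{v}_G=\gen{x}_G$.
\end{proof}

\section{Complexes and subgroup lattices}\label{sec:abelian}

\noindent
In this section we prove Theorem~\ref{t:main}. We first pass from complexes to lattices, and then collect the known results that give the other implications.

\subsection{From independent sets to subgroups}

The next proposition is the heart of the paper.

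\begin{proposition}\label{prop:key}
Let $A$ and $G$ be groups, with $A$ abelian, and let $\theta:A\to G$ be a bijection such that:
\begin{enumerate}[label=$(\alph*)$]
\item $\theta(\gen{x})=\gen{\theta(x)}$ for all $x\in A$;
\item $\theta(X)$ is independent whenever $X$ is an independent subset of a Sylow subgroup of $A$.
\end{enumerate}
Then $H\mapsto\theta(H)$ is an index-preserving isomorphism $\LL(A)\to\LL(G)$.
\end{proposition}

\begin{proof}
Identify $A$ and $G$ as sets via $\theta$, and write $A$ additively and $G$ multiplicatively. We must show that $A$ and $G$ have the same subgroups.

By (a), each element has the same order in both groups. So the Sylow $p$-subgroup $A_p$ of $A$ contains every Sylow $p$-subgroup of $G$ and, by cardinality, equals it. Thus $G$ is nilpotent, with the same Sylow subgroups as $A$. In either group, the subgroups are then precisely the sets
\[
\{x : \gen{x}\cap A_p\subseteq H_p\text{ for all primes }p\},
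\]
where each $H_p$ is a subgroup of $A_p$. By (a), we may therefore assume that $A$ and $G$ are $p$-groups.

We prove by induction on $|H|$ that \emph{every subgroup $H$ of $G$ is a subgroup of $A$, and has the same maximal subgroups for both operations}. This is clear if $H$ is trivial. Otherwise, choose $Y\subseteq H$ minimal subject to $H\subseteq\gen{Y}_A$. Then $Y$ is nonempty and independent in $A$, and so independent in $G$ by (b). Pick $y\in Y$ and put
\[
M=\gen{Y\setminus\{y\}}_G,\qquad C=\gen{y}_G=\gen{y}_A.
\]
As $y\notin M$, the subgroup $M$ is proper in $H$, and by induction it is a subgroup of $A$. Then $M+C$ is a subgroup of $A$ containing $Y$, so that
\begin{equation}\label{eq:sandwich}
MC\subseteq\gen{Y}_G\subseteq H\subseteq\gen{Y}_A\subseteq M+C.
\end{equation}
Since $M$ and $C$ are subgroups for both operations,
\[
|MC|=\frac{|M||C|}{|M\cap C|}=|M+C|,
\]
and all inclusions in \eqref{eq:sandwich} are equalities. Hence $H$ is a subgroup of $A$, and $Y$ is an independent generating set of $H$ for both operations. By Burnside's basis theorem, $H$ has exactly $(p^{|Y|}-1)/(p-1)$ maximal subgroups for each operation, namely its subgroups of index $p$. By induction, those for $G$ are among those for $A$. The two families thus coincide, which completes the induction.

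Finally, every subgroup of $A$ is reached from the whole group by repeatedly passing to a maximal subgroup. By the statement just proved, each term of such a chain is a subgroup of $G$.
\end{proof}

\subsection{Known results on lattices}

The following easy lemma is \cite[Prop.~2.23]{LS25}. We include its proof for completeness.

\begin{lemma}\label{lem:easy}
If there is an index-preserving isomorphism $\alpha:\LL(A)\to\LL(G)$, then $\Sigma(A)\cong\Sigma(G)$ and $\tilde\Sigma(A)\cong\tilde\Sigma(G)$.
\end{lemma}

\begin{proof}
A group is cyclic if and only if it has at most one subgroup of each order. So $\alpha$ matches the cyclic subgroups of $A$ with those of $G$, preserving orders. Matching their generators gives a bijection $\theta:A\to G$ with $\gen{\theta(x)}=\alpha(\gen{x})$. For $H\leq A$, the conditions $x\in H$ and $\theta(x)\in\alpha(H)$ are equivalent, so $\theta(H)=\alpha(H)$. Thus $\theta$ matches the two families of subgroups, and these determine both complexes.
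\end{proof}

\noindent
We quote two classical theorems. They serve only for the equivalence of (2) and (3) in Theorem~\ref{t:main}. The first is due to Baer \cite{Baer44} (see \cite[Thm.~2.5.9]{Sch94}) and plays the same role in \cite{LS25}. The second is due to Dedekind (see \cite[Satz~III.7.12]{Hup67}).

\begin{theorem}\label{t:classical}
The following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item The subgroup lattice of a finite modular nonhamiltonian $p$-group is isomorphic to that of a finite abelian $p$-group.
\item Every hamiltonian group contains a quaternion subgroup of order $8$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
$(1)\Rightarrow(3)$. If $A$ is cyclic of prime power order, then $\Sigma(G)$ has no edges. An element of largest order then generates $G$, and $G\cong A$. Otherwise, Propositions~\ref{prop:cyclic} and~\ref{prop:key} apply to any isomorphism $\Sigma(A)\to\Sigma(G)$.

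$(3)\Rightarrow(1)$. This is Lemma~\ref{lem:easy}. Neither implication changes the group $A$, which proves the last assertion of the theorem.

$(3)\Rightarrow(2)$. Like $A$, the group $G$ has a single Sylow subgroup for each prime, so it is nilpotent. The lattice $\LL(G)\cong\LL(A)$ is modular, and hence so are the Sylow subgroups. A quaternion subgroup of order $8$ would correspond to a noncyclic subgroup of $A$ of order $8$ with only one subgroup of order $2$. No abelian group has these properties, so no subgroup of $G$ is hamiltonian, by Theorem~\ref{t:classical}(2).

$(2)\Rightarrow(3)$. For each Sylow $p$-subgroup $G_p$ of $G$, Theorem~\ref{t:classical}(1) gives an abelian $p$-group $A_p$ and an isomorphism $\LL(A_p)\to\LL(G_p)$. This is index-preserving, because the subgroups of order $p^k$ of a $p$-group are the elements of height $k$ in its lattice. The subgroup lattice of a nilpotent group is the direct product of those of its Sylow subgroups, so $A=\prod_pA_p$ is as required.
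\end{proof}

\begin{remark}
Commutativity enters \eqref{eq:sandwich} through the fact that $M+C$ is a subgroup. The argument therefore does not settle the conjecture of \cite{LS25} for two arbitrary groups.
\end{remark}

\section{The strong independence complex}\label{sec:strong}

\noindent
An isomorphism of strong complexes need not respect cyclic subgroups, but it can be adjusted so that Proposition~\ref{prop:key} applies. The adjustment is that of Zahirovi\'c, Bo\v snjak and Madar\'asz \cite{ZBM20}, and is also used in \cite[Prop.~2.22]{LS25}. For an element $g$ of a group, let $D(g)$ be the intersection of the maximal cyclic subgroups containing $g$.

\begin{lemma}\label{lem:D}
Let $A$ be an abelian group whose Sylow $p$-subgroup is not cyclic, and let $g\in A$. Then every $p$-element of $D(g)$ belongs to $\gen{g}$.
\end{lemma}

\begin{proof}
Suppose that $x\in D(g)\setminus\gen{g}$ is a $p$-element. Write $g=uv$, where $u$ and $v$ are the $p$-part and the $p'$-part of $g$. As $D(g)$ is cyclic, $u\in\gen{x^p}$. Choose $z\notin\gen{x}$ of order $p$. The cyclic group $\gen{xz,v}$ contains $x^p$, and hence $g$. A maximal cyclic subgroup containing $\gen{xz,v}$ then contains $x\in D(g)$, and therefore also $z$. But $\gen{x,z}$ is not cyclic.
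\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:strong}]
One implication is Lemma~\ref{lem:easy}. For the other, identify $A$ and $G$ as sets so that $\tilde\Sigma(A)=\tilde\Sigma(G)$. Two distinct elements fail to form a strongly independent pair exactly when they generate a cyclic group. A set containing no strongly independent pair itself generates a cyclic group: its elements commute and, for each prime $p$, the subgroups generated by their $p$-parts form a chain. So the maximal cyclic subgroups are the maximal sets containing no such pair (cf.\ \cite{AACNS17}). In particular, $D(x)$ is the same set for $A$ and $G$, and it is a cyclic subgroup of both.

For each $n$, the set $D(x)$ thus contains equally many elements of order $n$ in both groups. It is the disjoint union of the fibres $\{y:D(y)=E\}$ with $E\subseteq D(x)$. By induction on $|E|$, each fibre also contains equally many elements of order $n$ in both groups. Hence there is a permutation $\theta$ of the underlying set such that $D(\theta(x))=D(x)$ and the order of $\theta(x)$ in $G$ is the order of $x$ in $A$. This permutation maps each $D(x)$ onto itself. In both groups, $\gen{x}$ is the set of elements of $D(x)$ whose order divides that of $x$. So $\theta:A\to G$ satisfies condition (a) of Proposition~\ref{prop:key}.

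To check (b), let $X$ be an independent subset of the Sylow $p$-subgroup $A_p$ of $A$. We may assume $|X|\geq2$, so that $A_p$ is not cyclic. Each $x\in X$ lies in $D(\theta(x))$, and hence in $\gen{\theta(x)}_A$ by Lemma~\ref{lem:D}. A subgroup $H$ of $A$ containing $\theta(X)$ therefore contains $X$. As $H$ is abelian, $\dG(H)\geq\dG(\gen{X}_A)$, and $\dG(\gen{X}_A)=|X|$ by Burnside's basis theorem. So $\theta(X)$ is strongly independent in $A$, hence in $G$, and in particular it is independent in $G$. Proposition~\ref{prop:key} now concludes the proof.
\end{proof}

\end{document}
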